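# The Strength of Fundamentalness in Factor Models: Weak Factors Are Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large panels are expected to solve the non-fundamentalness problem of structural VARs. We determine exactly when they do. In a Generalised Dynamic Factor Model with $n$ series and $T$ dates, we measure the strength of fundamentalness of a given set of $m$ series by a single number $\delta$. We prove that the minimax rate for the impulse responses is
$$\min\Big\{1,\ \Big(1+\frac1\delta\Big)\Big(\frac1{\sqrt T}+\frac1{\sqrt n}\Big)+\frac{\sqrt m}{\delta^2T}\Big\},$$
with no logarithmic factors. Uniformly consistent estimation is thus possible if and only if $\delta^2\gg 1/n+\sqrt m/T$. In contrast, recovering the shocks from present and past observations requires $\delta\to\infty$. The rate is attained by a time-domain estimator made of least squares regressions and one eigendecomposition. For every fixed panel in Wold form with pervasive, geometrically decaying filters, it converges at rate $\min(\sqrt n,\sqrt T)$. Neither a rational spectrum, nor a block VAR, nor a finite number of static factors is needed.

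## 1 Introduction

Let $y_t=(y_{1t}\cdots y_{nt})'$ follow the Generalised Dynamic Factor Model (GDFM) of Forni et al. (2000) and Forni and Lippi (2001),
$$y_{it}=\chi_{it}+\xi_{it}=\sum_{h\ge0}K_i(h)\varepsilon_{t-h}+\xi_{it}.\tag{1}$$
Here $\varepsilon_t$ is a $q$-dimensional vector of common shocks and $\xi_{it}$ is idiosyncratic. The rows $K_i(h)$ are the impulse response functions (IRFs). They are identified, up to a rotation, when the shocks are fundamental, that is, when they are the innovations of the common component. A main argument for factor models is that fundamentalness is generic in large panels (Anderson and Deistler, 2008; Forni et al., 2009). Genericity, however, does not say whether a noisy sample contains enough information to exploit it.

Gersing, Barigozzi, Rust and Deistler (2023), henceforth GBRD, show that $\chi_{it}$ contains a weak common component driven by non-pervasive factors, and that static methods give wrong IRFs when they ignore it. They recommend the spectral estimator of Forni et al. (2017), whose rate in $T$ is about $T^{-1/3}$ with the Bartlett kernel. They close by asking for a more efficient estimator.

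Two routes to inference are available. Barigozzi et al. (2024), like Forni et al. (2017) and GBRD, assume that every block of $q+1$ common components has a finite VAR representation. Gersing (2024b) assumes that finitely many lags of finitely many static factors span the common component. In both, the shocks can be recovered from present and past data. Gersing (2024a) gives sufficient conditions for this property and points out examples in which it fails, because fundamentalness rests on finitely many series. Such examples are economically natural: under news or fiscal foresight, only a few forward-looking variables may react when the shock occurs (Leeper et al., 2013).

We ask two questions. How much fundamentalness is needed to estimate the IRFs? And how accurately can they then be estimated? Both answers depend on a number $\delta$ (Definition 1), whose square is the strength of the weakest factor in the stacked past of the common components.

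1. The shocks are fundamental if and only if $\delta$ is eventually positive. They are recoverable from present and past data if and only if $\delta\to\infty$ (Theorem 1).
2. The rate displayed in the abstract is attained (Theorem 2) and cannot be improved (Theorem 4). In particular, the IRFs remain estimable well beyond the point where real-time recovery of the shocks breaks down.
3. For a fixed panel the rate is $\min(\sqrt n,\sqrt T)$, even when one unknown series is the only source of fundamentalness. If $\delta\to\infty$ and $T/n\to0$, the estimator is $\sqrt T$-asymptotically normal, with a simple variance estimator (Theorem 3).

Several ingredients have precedents. Blaschke factors were brought into structural analysis by Lippi and Reichlin (1994). Tests and measures of non-fundamentalness for VARs are due to Forni and Gambetti (2014), Canova and Hamidi Sahneh (2018) and Beaudry et al. (2019). Chahrour and Jurado (2022) and Plagborg-Møller and Wolf (2022) stress that shocks may be recoverable from future data only. Cao and Lindquist (2022) factorise known rational spectra of reduced rank, and Lee et al. (2017) bound the error of blind identification of finite filters.

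Our estimator uses cross-sectional averages (Pesaran, 2006; Fan and Liao, 2022), regressions on leads (Sims, 1972), a Hankel matrix (Ho and Kalman, 1966) and local projections (Jordà, 2005). The term $\sqrt m/T$ has the form familiar from signal detection (Ingster and Suslina, 2003). To our knowledge the threshold, the minimax rate and the parametric rate in this generality are new.

Section 2 contains the representation theory. Section 3 defines the estimator and states its properties. Section 4 concludes. The proofs for Section 3 are in the Appendix.

**Basic notation.** We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $^*$ for the adjoint. The space $\mathbb H_t(x)$ is the closed span of all coordinates of $x_s$, $s\le t$. For square-summable sequences indexed by $\mathbb Z$, the projections $P_-$ and $P_+$ keep the dates $s\le0$ and $s\ge1$; their ranges are $\ell^2_-$ and $\ell^2_+$. A filter $F(z)=\sum_jF(j)z^j$ acts on sequences by $(F\phi)_s=\sum_jF(j)\phi_{s-j}$. If $F$ is causal, then $F\ell^2_+\subset\ell^2_+$ and $F^*\ell^2_-\subset\ell^2_-$.

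## 2 Representation theory

### 2.1 The model

**Assumption A1 (Linear GDFM).** We have $y_t=K(L)\varepsilon_t+\Psi(L)\eta_t$ with real coefficients. For constants $q\ge1$, $A\ge1$ and $\rho\in(0,1)$:

1. $K(z)=\sum_{j\ge0}K(j)z^j$ is $n\times q$, and its rows satisfy $\|K_i(j)\|\le A\rho^j$;
2. $K(z)^*K(z)\ge (n/A)I_q$ for $|z|=1$;
3. $\Psi(z)=\sum_{j\in\mathbb Z}\Psi(j)z^j$ has at most countably many columns, and $\|\Psi(j)\|\le A\rho^{|j|}$;
4. the vectors $\varepsilon_t$ and the scalars $\eta_{lt}$ are mutually independent, with laws that do not depend on $t$, zero means, $\mathbb E\varepsilon_t\varepsilon_t'=I_q$, $\mathbb E\eta_{lt}^2=1$, $\mathbb E\|\varepsilon_t\|^4\le A$ and $\mathbb E\eta_{lt}^4\le A$.

An infinite panel satisfies A1 if its first $n$ series do for all large $n$, with the same constants.

These conditions are close to Assumptions 4 and 5 of GBRD. We ask in addition for independence across innovations and for uniformity over frequencies. We do not use their block VAR assumption. The idiosyncratic component $\xi_t=\Psi(L)\eta_t$ may be serially and cross-sectionally correlated.

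The IRFs are determined, up to a constant orthogonal matrix, by the products
$$\Omega_{ij}(h,k)=K_i(h)K_j(k)',$$
which we take as our targets. For example, under recursive identification,
$$K_i(h)=(\Omega_{i1}(h,0)\cdots\Omega_{iq}(h,0))(\Lambda')^{-1},$$
where $\Lambda$ is the Cholesky factor of $(\Omega_{jl}(0,0))_{j,l\le q}$. Our upper bounds pass to $K_i(h)$ whenever $\Lambda^{-1}$ is bounded.

### 2.2 The strength of fundamentalness

**Definition 1.** For $J\subset\{1,\dots,n\}$, let $K_J$ collect the rows of $K$ in $J$, and set
$$\delta_J=\inf\{\|P_-K_J\phi\|:\ \phi\in\ell^2_-,\ \|\phi\|=1\}.$$

**Remark 1 (Interpretation).** If $u=\sum_{s\le0}\phi_s'\varepsilon_s$, then $(K_J\phi)_s=\mathbb E[y_{J,s}u]$. Hence
$$\delta_J^2=\inf\Big\{\sum_{i\in J}\sum_{s\le0}\operatorname{Cov}(y_{is},u)^2:\ u\in\mathbb H_0(\varepsilon),\ \mathbb Eu^2=1\Big\}.$$
When positive, this is the bottom of the non-zero spectrum of the covariance operator of $(\chi_{J,s})_{s\le0}$. Order $n$ corresponds to a strong factor. Order one corresponds to a weak factor in the sense of Onatski (2012) and GBRD.

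Taking $\phi_s=z^{-s}v$ shows that $\delta_J$ is at most the smallest singular value of $K_J(z)$, for each $|z|<1$. If $a(z)K_J(z)=I_q$ for a causal filter $a$, then $\phi=P_-aP_-K_J\phi$ on $\ell^2_-$, so $\delta_J\ge1/\sup_{|z|=1}\|a(z)\|$. The block VAR assumption with uniformly bounded filters therefore makes $\delta_J^2$ of order $n$ for the whole panel. In operator theory, $\delta_J$ is the constant in the Toeplitz corona theorem (Arveson, 1975), which we do not need.

For an infinite panel, write $\delta_n$ for $\delta_{\{1,\dots,n\}}$. This sequence is non-decreasing; let $\delta_\infty$ be its limit.

**Theorem 1 (Fundamentalness and One-Sidedness).** *Let an infinite panel satisfy A1.*

1. *$\mathbb H_t(\chi)=\mathbb H_t(\varepsilon)$ if and only if $\delta_\infty>0$.*
2. *If $\delta_\infty=\infty$, then $\mathbb H_t(\varepsilon)\subset\mathbb H_t(y)$. The converse holds if the eigenvalues of the idiosyncratic spectral density are bounded away from zero, uniformly in $n$ and in the frequency.*

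**Proof.** Let $K^n$ be the first $n$ rows of $K$, and let $\mathcal K_n=P_-K^n$ on $\ell^2_-$. Write $\phi\cdot\varepsilon=\sum_{s\le0}\phi_s'\varepsilon_s$. Then $a\cdot\chi=(\mathcal K_n^*a)\cdot\varepsilon$ for $a\in\ell^2_-$.

Suppose $\delta_n>0$, and take $a=\mathcal K_n(\mathcal K_n^*\mathcal K_n)^{-1}\phi$. Then $a\cdot\chi=\phi\cdot\varepsilon$ and $\|a\|\le\|\phi\|/\delta_n$. Hence $a\cdot y-\phi\cdot\varepsilon=a\cdot\xi$ has variance $O(\delta_n^{-2})$. This proves sufficiency in both parts.

Now suppose $\delta_\infty<\infty$. Choose unit vectors $\phi^n\in\ell^2_-$ with $\|\mathcal K_n\phi^n\|\le\delta_\infty+1/n$. By A1,
$$\sqrt{n/A}\le\|K^n\phi^n\|\le\delta_\infty+\frac1n+C\sqrt n\sum_{s\le0}\rho^{|s|}\|\phi^n_s\|,$$
where the last term bounds $\|P_+K^n\phi^n\|$. The sum is thus bounded away from zero for large $n$. So a subsequence of $(\phi^n)$ has a weak limit $\phi\ne0$. By monotonicity in $n$ and weak lower semicontinuity, $\|\mathcal K_n\phi\|\le\delta_\infty$ for every $n$.

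If $\delta_\infty=0$, then $\phi\cdot\varepsilon$ is orthogonal to $\mathbb H_0(\chi)$, which proves part 1. For part 2, every finitely supported $a$ satisfies
$$\mathbb E(\phi\cdot\varepsilon-a\cdot y)^2\ge\|\phi-\mathcal K_n^*a\|^2+c\|a\|^2 .$$
If the left side tended to zero along a sequence, we would have $\|a\|\to0$ and $\|\phi\|^2=\lim\langle\mathcal K_n\phi,a\rangle=0$. This is a contradiction. ∎

**Example 1 (One weak factor changes all IRFs).** This is a variant of an example in Gersing (2024a,b). Let $q=1$, $0<a<1$, and let $\xi_t$ be orthonormal white noise. Set
$$b_a(z)=\frac{a-z}{1-az},\qquad f_t=b_a(L)\varepsilon_t,\qquad \chi_{1t}=\delta\varepsilon_t,\qquad \chi_{it}=f_t\quad(i\ge2).$$
The first row gives $\delta_n\ge\delta$, and evaluating $K$ at $z=a$ gives $\delta_n\le\delta$. The only pervasive static factor is the white noise $f_t$. The only weak common component is $\delta(\varepsilon_t-af_t)$, in series 1.

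For $i\ge2$ the true IRF is $a,\,-(1-a^2),\,-a(1-a^2),\dots$. A method based on the innovations of the static factor finds $1,0,0,\dots$ instead. No block of series that excludes the first has a causal left inverse, and by Theorem 1 the shock is not in $\mathbb H_t(y)$. Nevertheless, Theorem 3 below estimates these IRFs at rate $\min(\sqrt n,\sqrt T)$.

## 3 Estimation of the impulse responses

We observe $y_1,\dots,y_T$ and take $q$ as known. We fix a set $J$ of $m$ series in which to look for forward-looking behaviour; it may be the whole panel. Given a lower bound $\delta$ for $\delta_J$, put
$$\omega=\frac1{\sqrt T}+\frac1{\sqrt n},\qquad \nu=\frac1n+\frac{\sqrt m}T,\qquad \mathcal R=\omega+\frac\omega\delta+\frac{\sqrt m}{\delta^2T}.$$
Note that $\omega^2\le2\nu$. As $n,T\to\infty$, we have $\mathcal R\to0$ if and only if $\delta^2/\nu\to\infty$.

### 3.1 Estimation in practice

Let $p=\lceil\log^2T\rceil$, and choose a lag order $p_1\le p$ and a threshold $\tau>0$. With $T_0=\lfloor\sqrt T\rfloor$, let $I=\{2T_0+1,\dots,T-T_0\}$ and $N=|I|$. Let $I_1$ and $I_2$ be the first and the last $\lfloor T/3\rfloor$ dates of $I$.

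**Part I – Aggregation.** Draw independent standard complex Gaussian $q$-vectors $g_1,\dots,g_{T_0}$, and set
$$w=\frac1{n\sqrt{T_0}}\sum_{t=1}^{T_0}g_ty_t',\qquad Z_t=wy_t .$$
All regressions below have complex coefficients.

**Part II – Foresight factors.** For $l=1,2$, regress $y_{J,t}$ on $Z_{t-p},\dots,Z_{t+p}$ over $t\in I_l$. Let $\hat B_l(j)$ be the coefficient of $Z_{t-j}$. Form the $mp\times qp$ matrix $\hat H_l$ with blocks
$$[\hat H_l]_{rs}=\frac{\hat B_l(1-r-s)}{rs}\quad\text{if } r+s-1\le p,$$
and zero blocks otherwise. It contains only coefficients on leads. Let
$$\hat M=\tfrac12(\hat H_1^*\hat H_2+\hat H_2^*\hat H_1).$$
Let the columns of $U$ be orthonormal eigenvectors of $\hat M$ for all its eigenvalues above $\tau$. Split $U$ into blocks $U_1,\dots,U_p$ of $q$ rows, and set
$$\hat x_t=\sum_{s=1}^{p_1}s\,U_s^*Z_{t+s}.$$
This vector may be empty.

**Part III – Local projections.** Regress $y_{i,t+h}$ on $\hat x_t,Z_t,\dots,Z_{t-p_1}$ over $t\in I$, and call the fitted values $\hat y_i(t,h)$. Set
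$$\hat F_{ij}(h,k)=\operatorname{Re}\frac1N\sum_{t\in I}\hat y_i(t,h)\overline{\hat y_j(t,k)},\qquad \hat\Omega_{ij}(h,k)=\hat F_{ij}(h,k)-\hat F_{ij}(h+1,k+1).$$

**Remark 2 (Why this works).** The aggregates $Z_t$ reveal the shocks through a two-sided filter, but their past may span less than $\mathbb H_t(\varepsilon)$. What is missing is a finite number of combinations of future aggregates. These are exactly the combinations detected by the coefficients on leads, and $\hat x_t$ estimates them. Using two subsamples in $\hat M$ reduces the noise from order $m/T$ to order $\sqrt m/T$, whatever the idiosyncratic correlations. The weights $1/(rs)$ remove logarithmic factors.

### 3.2 Consistency

**Assumption A2.** We have $n,T\to\infty$, with $n$ growing at most polynomially in $T$. Moreover, $\delta_J\ge\delta$, $\mathcal R\to0$, and
$$\tau/\nu\to\infty,\qquad \tau/\delta^2\to0,\qquad p_1/\log(1/\mathcal R)\to\infty,\qquad p_1^2\mathcal R=O(1).$$

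Whenever $\mathcal R\to0$, the last four conditions are met by $\tau=\delta\sqrt\nu$ and $p_1=\min(p,\lceil\mathcal R^{-1/2}\rceil)$. The *default choice*
$$p_1=\lceil\log^2\min(n,T)\rceil,\qquad \tau=p_1\nu$$
requires no knowledge of $\delta$. It meets them as soon as $\mathcal R=O(p_1^{-2})$, because $\nu/\delta^2\le\mathcal R+\mathcal R^2$.

**Theorem 2 (Rate of Convergence).** *Consider any sequence of models satisfying A1, with fixed constants, and A2. For fixed $h,k\ge0$ and any $i,j$,*
$$\hat\Omega_{ij}(h,k)-\Omega_{ij}(h,k)=O_P(\mathcal R).$$
*The shocks are also recovered in sample: the mean square over $t$ of $\hat y_i(t,h)-\hat y_i(t-1,h+1)-K_i(h)\varepsilon_t$ is $O_P(p_1^2\mathcal R^2)$.*

Since the sequence of models is arbitrary, the bound is uniform over the class.

For inference, define
$$e_i(t,h)=\sum_{s=1}^hK_i(h-s)\varepsilon_{t+s}+\xi_{i,t+h},$$
$$\zeta_t=e_i(t-1,h+1)\,e_j(t-1,k+1)-e_i(t,h)\,e_j(t,k)-\Omega_{ij}(h,k).$$
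Let $\hat\zeta_t$ be the real part of the same expression, computed from $\hat\Omega_{ij}(h,k)$ and the residuals $\hat e_i(t,h)=y_{i,t+h}-\hat y_i(t,h)$, with the second factor of each product conjugated.

**Theorem 3 (Parametric Rate and Asymptotic Normality).** *Let a fixed infinite panel satisfy A1 and $\mathbb H_t(\chi)=\mathbb H_t(\varepsilon)$. Let $J$ be the first $\min(n,T)$ series, and use the default choice. Let $n,T\to\infty$, with $n$ growing at most polynomially in $T$. For fixed $i,j,h,k$:*

1. *$\hat\Omega_{ij}(h,k)-\Omega_{ij}(h,k)=O_P(T^{-1/2}+n^{-1/2})$.*
2. *If also $\delta_\infty=\infty$ and $T/n\to0$, then*
$$\sqrt T\,\{\hat\Omega_{ij}(h,k)-\Omega_{ij}(h,k)\}\to_d\mathcal N(0,\mathbb E\zeta_t^2),\qquad \frac1N\sum_t\hat\zeta_t^2\to_P\mathbb E\zeta_t^2 .$$

Part 1 needs nothing beyond A1 and the Wold property that identifies the IRFs. In part 2 no long-run variance has to be estimated, as in Montiel Olea and Plagborg-Møller (2021).

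### 3.3 Optimality

Let $\mathcal P$ be the class of models satisfying A1 and $\delta_J\ge\delta$. Since A1 forces $\delta_J^2\le A^2m$, the restriction on $\delta$ below loses only a constant factor.

**Theorem 4 (Minimax Lower Bound).** *There are $A_0,c>0$, depending only on $q$ and $\rho$, with the following property. Let $A\ge A_0$, $n\ge m\ge2q$, $T\ge1$ and $0<\delta^2\le\lfloor m/q\rfloor$. For every $J$ of size $m$, every $i\le n$ and every, possibly randomised, estimator $\tilde\Omega$,*
$$\sup_{P\in\mathcal P}P\big(|\tilde\Omega-\Omega_{ii}(0,0)|\ge c\min(1,\mathcal R)\big)\ge\tfrac14 .$$

The targets are bounded, so Theorems 2 and 4 give the following.

**Corollary (Phase Transition).** *Under the conditions of Theorem 4, let $n,T\to\infty$ with $n$ growing at most polynomially in $T$. The minimax rate for the IRFs up to any fixed horizon is $\min(1,\mathcal R)$. Uniformly consistent estimation is possible if and only if*
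$$\frac{\delta^2}{1/n+\sqrt m/T}\to\infty .$$

**Remark 3 (The terms of the rate).** The terms in $n^{-1/2}$ are limits of identification: smaller changes in the IRFs can be absorbed by the idiosyncratic spectrum. The term $1/(\delta\sqrt T)$ is the cost of locating a near-zero of $K_J$ inside the unit disc. The last term is the cost of not knowing how the information is spread over the $m$ series.

Suppose that fundamentalness comes from a weak factor, so that $\delta\asymp1$. If a bounded set of informative series is known, the rate is parametric. If nothing is known, so that $m=n$, the minimax rate is parametric exactly when $n=O(T)$, and uniform consistency is possible exactly when $n=o(T^2)$.

## 4 Conclusions

A large panel solves the non-fundamentalness problem precisely when $\delta^2$ dominates $1/n+\sqrt m/T$. This is far weaker than recoverability of the shocks from present and past data, and a single weak factor can suffice. The optimal rate is attained without spectral estimation.

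We have not treated unknown $q$, growing horizons, slowly decaying filters, or the limit distribution when $\delta$ stays bounded. We also make no claim about optimal constants or finite-sample performance.

## Appendix

Throughout, $c$ and $C$ are positive constants that do not depend on $n,m,T,\delta$. A quantity is *negligible* if it is $O_P(T^{-b})$ for every $b$.

### A Preliminary lemmas

**Reduction to finite filters.** Delete from $K$ and $\Psi$ the coefficients with $|j|>p$. Since $n$ is polynomial in $T$, the data change negligibly. Under A2, for large $T$, the new model has the same targets, satisfies A1 with $2A$ in place of $A$, and has $\delta_J\ge\delta/2$; here we use that $\delta^2\ge1/n$ eventually. In the new model $w$ is independent of all data used in Parts II and III. The data used over $I_1$ are also independent of those used over $I_2$.

We prove Theorems 2 and 3 for this model, which suffices for the following reason. On the events used below, all inverted Gram matrices have eigenvalues bounded away from zero. Moreover, $\hat M$ has no eigenvalue in $(\tau/2,2\tau)$, and $\tau\ge1/n$. The fitted values depend on $U$ only through $UU^*$. A negligible change in the data therefore changes them negligibly.

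**Lemma 1.** *Let $x_t$ and $x_t'$ be scalar linear filters of $(\varepsilon,\eta)$. Suppose the transfer function of $x_t$ has norm at most $\sigma_1$ on the unit circle, and $\mathbb E|x_t'|^2\le\sigma_2^2$. Then the average of $x_t\overline{x_t'}$ over $N$ dates has variance at most $C\sigma_1^2\sigma_2^2/N$.*

**Proof.** Let $u$ list all innovations, and write the two samples as $Q_1u$ and $Q_2u$. Then $\|Q_1\|\le\sigma_1$ and $\|Q_2\|_F\le\sqrt N\sigma_2$. The average is a quadratic form in $u$ with matrix $Q=Q_2^*Q_1/N$, and $\|Q\|_F\le\sigma_1\sigma_2/\sqrt N$. The vector $u$ consists of independent blocks of size at most $q$ with bounded fourth moments. Treating diagonal and off-diagonal blocks of $Q$ separately bounds the variance by $C\|Q\|_F^2$. ∎

Let $G(z)=wK(z)$, so that $Z_t=G(L)\varepsilon_t+w\xi_t$.

**Lemma 2.** *For every $\epsilon>0$ there is a $\kappa$ such that, for large $T$ and with probability at least $1-\epsilon$,*
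$$\|w\|\le\kappa/\sqrt n,\qquad \sup_{|z|=1}\|G(z)^{-1}\|\le\kappa.\tag{2}$$

**Proof.** Let $\Gamma=\mathbb Ey_ty_t'$, and let $\hat\Gamma$ be its sample version over $t\le T_0$. We have $\mathbb E\|w\|_F^2=q\operatorname{tr}\Gamma/n^2\le C/n$. So with probability at least $1-\epsilon/3$ we have $\|w\|\le\kappa_0/\sqrt n$, and then $G$ is $C\kappa_0$-Lipschitz on the unit circle.

For a unit vector $v$ and $|z|=|z'|=1$, A1 gives $\|K(z')^*K(z)v\|\ge n/A-Cn|z-z'|$. Integrating the square over $z'$ in a short arc around $z$ yields $K(z)^*\Gamma K(z)\ge cn^2I_q$. By Lemma 1, $\|\hat\Gamma-\Gamma\|_F=O_P(n/\sqrt{T_0})$. Hence, with probability tending to one,
$$\Sigma(z):=n^{-2}K(z)^*\hat\Gamma K(z)\ge cI_q\quad\text{for all }|z|=1.$$

Given the data, $G(z)$ has the law of $\Xi\,\Sigma(z)^{1/2}$, with $\Xi$ a standard complex Gaussian $q\times q$ matrix. The smallest singular value of $\Xi$ is at least $q^{-1/2}$ times the least distance from a column to the span of the others. Each such distance is the modulus of a standard complex Gaussian. So the smallest singular value of $G(z)$ is below $2x$ with conditional probability at most $Cx^2$.

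Take a union bound over $O(\kappa_0/x)$ equally spaced points and use the Lipschitz bound. Outside a further event of probability $C\kappa_0x$, the smallest singular value is at least $x$ on the whole circle. Choose $x$ small. ∎

From now on we condition on a $w$ satisfying (2), and constants may depend on $\kappa$. All bounds are uniform in such $w$. Since $\epsilon$ is arbitrary, the resulting $O_P$ and $o_P$ statements hold unconditionally.

The function $G$ is analytic and bounded on $|z|\le\rho^{-1/2}$. By (2), $G^{-1}$ is then bounded on a fixed annulus around the unit circle. Put $B=K_JG^{-1}$. There is a constant $\lambda\in(\rho,1)$, which we may increase finitely many times, such that
$$\|G(j)\|+\|G^{-1}(j)\|\le C\lambda^{|j|},\qquad \|B(j)\|\le C\sqrt m\,\lambda^{|j|}.\tag{3}$$
The spectral density of $Z_t$ lies between $cI_q$ and $CI_q$.

Define $\mathcal H\phi=P_-B\phi$ for $\phi\in\ell^2_+$. If date $1-r$ of the output is labelled $r\ge1$, then $\mathcal H$ has blocks $B(1-r-s)$. Let $D$ divide the $s$-th term of a sequence by $s$, and set
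$$H=D\mathcal HD,\qquad \mathcal X=\ell^2_+\ominus G\ell^2_+ .$$

**Lemma 3.**

1. *We have $d:=\dim\mathcal X\le C$, and $\|\alpha_s\|\le C\lambda^s\|\alpha\|$ for all $\alpha\in\mathcal X$.*
2. *$H$ has rank $d$, $(\ker H)^\perp=D\mathcal X$, and all non-zero singular values of $H$ are at least $c\delta$.*

**Proof.** Let $\Pi_0$ be the orthogonal projection onto $\mathcal X$. For $\phi\in\ell^2_+$, write $\phi=GP_+G^{-1}\phi+GP_-G^{-1}\phi$. The first term is annihilated by $\Pi_0$, so
$$\|\Pi_0\phi\|\le C\|P_-G^{-1}\phi\|.\tag{4}$$
If $\phi$ is a unit sequence supported at date $s$, the right side is at most $C\lambda^s$ by (3). This gives $\operatorname{tr}\Pi_0\le C$ and $|\langle\alpha,\phi\rangle|\le C\lambda^s\|\alpha\|$ for $\alpha\in\mathcal X$. Part 1 follows, and it implies
$$\|D\alpha\|\ge c\|\alpha\|,\qquad\alpha\in\mathcal X.\tag{5}$$

Since $K_J$ is causal, $\mathcal H\phi=P_-K_JP_-G^{-1}\phi$. Thus $\mathcal H$ vanishes on $G\ell^2_+$. By Definition 1 and (4), $\|\mathcal H\phi\|\ge c\delta\|\Pi_0\phi\|$. So $\mathcal H$ has rank $d$, and its non-zero singular values are at least $c\delta$.

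We next prove the analogue of (5) on the range of $\mathcal H$. By the Hankel structure, this $d$-dimensional space is invariant under the shift $(\psi_1,\psi_2,\dots)\mapsto(\psi_2,\psi_3,\dots)$. Each of its elements is $O(\lambda^r)$ by (3), so the eigenvalues of the shift on it have modulus at most $\lambda$. By the Cayley–Hamilton theorem, every scalar coordinate of every $\psi$ in the range obeys a recursion of order $d$ whose characteristic roots lie in $|z|\le\lambda$.

The companion matrices of all such recursions with $d\le C$ form a compact family with spectral radius at most $\lambda$. Their powers are therefore uniformly summable, and
$$\|\psi\|^2\le C\sum_{r\le d}\|\psi_r\|^2\le C\|D\psi\|^2 .$$
Finally, $H$ is the composition of $\Pi_0D$, of $\mathcal H$ on $\mathcal X$, and of $D$ on the range of $\mathcal H$. These maps have $d$-th singular values at least $c$, $c\delta$ and $c$. The range of $H^*$ is contained in $D\mathcal X$ and has dimension $d$. Part 2 follows. ∎

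Extend $\hat H_l$ and $U$ by zeros, and put $E_l=\hat H_l-H$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $D\mathcal X$ and onto the range of $H$. Put
$$\hat\Pi=UU^*,\qquad \Delta=\|\hat\Pi-\Pi\|.$$

**Lemma 4.** *Let $\sigma$ be a lower bound for the non-zero singular values of $H$. Suppose that $\|\Pi'E_l\|\le\epsilon_1\le\sigma/2$ for $l=1,2$, that $\|E_1^*E_2\|\le\epsilon_2$, and that $2(\epsilon_1^2+\epsilon_2)\le\tau\le\sigma^2/10$. Then $\hat M$ has $d$ eigenvalues at least $2\tau$, all the others are at most $\tau/2$, and*
$$\Delta\le\frac{2\epsilon_1}\sigma+\frac{5(\epsilon_1^2+\epsilon_2)}{\sigma^2}.$$

**Proof.** Let $\bar E=(E_1+E_2)/2$ and $\tilde H=H+\Pi'\bar E$. Expanding the products gives $\hat M=\tilde H^*\tilde H+R$, where
$$R=\tfrac12(E_1^*E_2+E_2^*E_1)-\bar E^*\Pi'\bar E,\qquad \|R\|\le\epsilon_1^2+\epsilon_2 .$$
The operator $\tilde H$ has rank $d$, with non-zero singular values at least $\sigma/2$. By Weyl's inequality, the $d$ largest eigenvalues of $\hat M$ are at least $\sigma^2/5$ and the others are at most $\tau/2$.

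Let $\tilde\Pi$ project onto $(\ker\tilde H)^\perp$. For orthogonal projections of equal finite rank, $\|P-Q\|=\|P(I-Q)\|$. Since $\tilde H(I-\Pi)=\Pi'\bar E(I-\Pi)$, we get $\|\tilde\Pi-\Pi\|\le2\epsilon_1/\sigma$. Since $(I-\tilde\Pi)\hat M\hat\Pi=(I-\tilde\Pi)R\hat\Pi$, we get $\|\hat\Pi-\tilde\Pi\|\le5\|R\|/\sigma^2$. ∎

**Lemma 5.** *Under A1 and A2, $\Delta=O_P(\omega/\delta+\nu/\delta^2)=O_P(\mathcal R)$.*

**Proof.** Stack $Z_{t-j}$, $|j|\le p$, into $X_t$. Let $S=\mathbb EX_tX_t^*$, and let $\hat S_l$ be its sample version over $I_l$. The eigenvalues of $S$ lie in $[c,C]$. By Lemma 1, $\|\hat S_l-S\|$ and $\|\hat S_l^{-1}-S^{-1}\|$ are $O_P(p/\sqrt T)$. Put
$$v_t=y_{J,t}-\sum_{|j|\le p}B(j)Z_{t-j},\qquad V_l=\frac1{|I_l|}\sum_{t\in I_l}v_tX_t^* .$$
Then $\hat B_l(j)-B(j)=V_l\hat S_l^{-1}\iota_j$, where $\iota_j$ selects block $j$.

By (3), the transfer function from $\varepsilon$ to $v$ is negligible. The one from $\eta$ to $v$ has norm at most $C(1+\sqrt{m/n})\le C$. For a unit vector $\beta$, the variable $\beta^*X_t$ has variance at most $C$, of which at most $C/n$ comes from $\eta$. The Cauchy–Schwarz inequality and Lemma 1, applied to each linear combination of $v_t$, now give
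$$\|\mathbb EV_l\beta\|\le Cn^{-1/2},\qquad \operatorname{Var}(V_l\beta)\le CT^{-1}I_m .$$
The matrices $V_1$ and $V_2$ are independent. So, for unit vectors $\mu,\beta,\beta'$,
$$\mathbb E|\mu^*V_l\beta|^2\le C\omega^2,\qquad \mathbb E|(V_1\beta)^*V_2\beta'|^2\le C\Big(\frac1{n^2}+\frac1{nT}+\frac m{T^2}\Big)\le C\nu^2.\tag{6}$$
The second bound uses that the expectation is the trace of the product of the two second-moment matrices.

The blocks of $E_l$ with $r+s-1>p$ form an operator of negligible norm, and $\|E_l\|$ is polynomially bounded in probability. We may therefore discard these blocks. The other blocks are $(rs)^{-1}V_l\hat S_l^{-1}\iota_{1-r-s}$.

First replace $\hat S_l$ by $S$. Let $\mu=(\mu_r)$ be one of the $d\le C$ vectors of an orthonormal basis of the range of $H$. By (6) and Minkowski's inequality, block $s$ of $\mu^*E_l$ has $L^2$ norm at most
$$\frac{C\omega}s\sum_r\frac{\|\mu_r\|}r\le\frac{C\omega}s .$$
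Likewise, block $(s,s')$ of $E_1^*E_2$ has $L^2$ norm at most $C\nu(ss')^{-1}\sum_rr^{-2}$. Summing squares gives
$$\|\Pi'E_l\|=O_P(\omega),\qquad \|E_1^*E_2\|=O_P(\nu).\tag{7}$$

By (6), the $L^2$ norms of $\|\mu_r^*V_l\|$ and $\|V_1^*V_2\|$ are at most $C\sqrt p\,\omega\|\mu_r\|$ and $Cp\nu$. Restoring $\hat S_l$ thus changes the two quantities in (7) by $O_P(p^{3/2}T^{-1/2}\omega)$ and $O_P(p^2T^{-1/2}\nu)$. So (7) remains true.

By A2, Lemma 3 and $\omega^2\le2\nu$, the hypotheses of Lemma 4 hold with $\sigma=c\delta$, with probability tending to one. The result follows. ∎

### B Proofs for Section 3

#### B.1 Proof of Theorem 2

Write $\langle x,x'\rangle_N=N^{-1}\sum_{t\in I}x_t\overline{x'_t}$, with norm $\|\cdot\|_N$. Let $\hat P$ be the sample projection onto the regressors of Part III. Split $a_t=y_{i,t+h}$ as
$$a_t=a^0_t+a^1_t,\qquad a_t^0=\sum_{s\le0}K_i(h-s)\varepsilon_{t+s},\qquad a_t^1=e_i(t,h),$$
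and split $b_t=y_{j,t+k}$ in the same way. Put $\theta=\Delta+n^{-1/2}+\lambda^{p_1}$.

Stack $Z_{t+s}$, $|s|\le p_1$, into $W_t$. With probability tending to one, its sample Gram matrix has eigenvalues in $[c,C]$. The span of the regressors consists of the variables $\gamma^*W_t$ such that, for some $\beta$,
$$\gamma_s=sU_s\beta\quad(1\le s\le p_1),\tag{8}$$
with $\gamma_s$ free for $s\le0$.

By Lemma 3 and (5), a unit vector in $D\mathcal X$ has norm at most $C\lambda^{p_1}$ beyond date $p_1$. Hence (8) implies $\|\gamma\|\ge(1-\Delta-C\lambda^{p_1})\|\beta\|\ge\|\beta\|/2$, with probability tending to one. In particular, the Gram matrix of the regressors has eigenvalues bounded away from zero.

*Step 1: $a^1$ is almost orthogonal to the regressors.* Let $\psi_s=K_i(h-s)'$ for $1\le s\le h$, and $\psi_s=0$ otherwise. Then
$$c_s:=\mathbb E[Z_{t+s}a_t^1]=(G\psi)_s+O(n^{-1/2}\lambda^{|s|}),\qquad \|c_s\|\le C\lambda^{|s|}.$$
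By Lemma 1, the sample versions satisfy $\mathbb E\|\hat c_s-c_s\|^2\le C/T$.

The sequence $G\psi$ lies in $G\ell^2_+$. So $g=D^{-1}G\psi$, which has bounded norm, is orthogonal to $D\mathcal X$. For $\gamma$ as in (8), it follows that
$$\Big|\sum_{|s|\le p_1}\gamma_s^*(G\psi)_s\Big|\le\|\beta\|\big(\|\hat\Pi g\|+C\lambda^{p_1}\big)\le C\|\gamma\|(\Delta+\lambda^{p_1}).$$
Now $\|\hat Pa^1\|_N$ is the supremum of $|\sum_s\gamma_s^*\hat c_s|$ over such $\gamma$ with $\|\gamma^*W\|_N=1$. Therefore
$$\|\hat Pa^1\|_N=O_P\big(\theta+\sqrt{p_1/T}\big).\tag{9}$$

*Step 2: $a^0$ almost lies in the span of the regressors.* Let $\phi_s=K_i(h-s)'$ for $s\le0$, and $\phi_s=0$ otherwise. Let $\alpha=(G^*)^{-1}\phi$. Then $\|\alpha_s\|\le C\lambda^{|s|}$ and
$$a_t^0=\sum_s\alpha_s^*G(L)\varepsilon_{t+s}.$$
The sequence $\alpha^+=P_+\alpha$ satisfies $G^*\alpha^+=\phi-G^*P_-\alpha\in\ell^2_-$. This means that $\alpha^+\in\mathcal X$, so $\Pi D\alpha^+=D\alpha^+$.

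Take $\gamma_s=\alpha_s$ for $-p_1\le s\le0$, and take $\beta=U^*D\alpha^+$ in (8). Then $u_t=a_t^0-\gamma^*W_t$ equals
$$u_t=\sum_{s=1}^{p_1}\tilde\alpha_s^*Z_{t+s}+u_t',$$
where $\tilde\alpha_s=s\big((\Pi-\hat\Pi)D\alpha^+\big)_s$ and
$$u'_t=\sum_{|s|>p_1}\alpha_s^*G(L)\varepsilon_{t+s}-\sum_{|s|\le p_1}\alpha_s^*w\xi_{t+s}.$$
We have $\sum_s\|\tilde\alpha_s\|^2/s^2\le C\Delta^2$ and $\mathbb E|u_t'|^2\le C(n^{-1}+\lambda^{2p_1})$.

The bounds on $c_s$ and $\hat c_s$ in Step 1 also hold with $b^1$ in place of $a^1$. They give $\sum_{s=1}^{p_1}s^2\|\hat c_s\|^2=O_P(1+p_1^3/T)=O_P(1)$. By the Cauchy–Schwarz inequality,
$$\|u\|_N=O_P(p_1\Delta+\theta),\qquad \langle u,b^1\rangle_N=O_P(\theta).\tag{10}$$

*Step 3: expansion.* Denote by $u^a,u^b$ the errors of Step 2 for $a^0,b^0$. Let $\hat Q=I-\hat P$, so that $\hat Pa^0=a^0-\hat Qu^a$. Then
$$\langle\hat Pa,\hat Pb\rangle_N=\Phi(h,k)+\langle\hat Pa^1,\hat Pb^1\rangle_N-\langle\hat Qu^a,\hat Qu^b\rangle_N-\langle\hat Qu^a,b^1\rangle_N-\langle a^1,\hat Qu^b\rangle_N,$$
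where $\Phi(h,k)=\langle a,b\rangle_N-\langle a^1,b^1\rangle_N$. Also $\langle\hat Qu^a,b^1\rangle_N=\langle u^a,b^1\rangle_N-\langle u^a,\hat Pb^1\rangle_N$, and similarly for the last term. By (9) and (10),
$$\hat F_{ij}(h,k)=\Phi(h,k)+O_P\big(\theta+p_1^2\Delta^2+p_1/T\big).\tag{11}$$

The remainder is $O_P(\mathcal R)$ by Lemma 5 and A2. The variable $\Phi(h,k)$ has mean $\sum_{s\ge0}K_i(h+s)K_j(k+s)'$, and its variance is $O(1/T)$ by Lemma 1. Subtracting the same expansion at $(h+1,k+1)$ proves the first claim.

For the second claim, (9) and (10) give $\|\hat Pa-a^0\|_N=O_P(p_1\mathcal R)$. The value of $a^0$ at $(t,h)$ minus its value at $(t-1,h+1)$ is $K_i(h)\varepsilon_t$. ∎

#### B.2 Proof of Theorem 3

Take $\delta=\delta_J$. By Theorem 1, it is eventually bounded away from zero. Since $\sqrt m/T\le T^{-1/2}$, we have $\mathcal R\asymp\omega$. The default choice satisfies A2, so part 1 follows from Theorem 2.

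In part 2 we have $\omega\asymp T^{-1/2}$, $\nu=O(T^{-1/2})$ and $\delta\to\infty$. Lemma 5 gives $\Delta=o_P(T^{-1/2})$, so the remainder in (11) is $o_P(T^{-1/2})$. Shifting time by one period in $\Phi(h+1,k+1)$ gives
$$\Phi(h,k)-\Phi(h+1,k+1)-\Omega_{ij}(h,k)=\frac1N\sum_{t\in I}\zeta_t+O_P(1/T).$$
Truncation affects this average negligibly, so we may use the untruncated $\zeta_t$, which is stationary, ergodic and square integrable.

Because $e_i(t-1,h+1)=e_i(t,h)+K_i(h)\varepsilon_t$,
$$\zeta_t=K_i(h)(\varepsilon_t\varepsilon_t'-I_q)K_j(k)'+K_i(h)\varepsilon_t\,e_j(t,k)+K_j(k)\varepsilon_t\,e_i(t,h).$$
Let $\mathcal G_t$ be generated by all of $\eta$ and by $\varepsilon_s$, $s\ge t$. Then $\zeta_t$ is $\mathcal G_t$-measurable and $\mathbb E[\zeta_t\mid\mathcal G_{t+1}]=0$. Stationary ergodic martingale differences with finite variance satisfy the central limit theorem (Billingsley, 1961). Applying this in reversed time, with $N/T\to1$, gives the limit law.

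By Steps 1 and 2 above,
$$\hat e_i(t,h)-e_i(t,h)=a^0_t-(\hat Pa)_t=u_t'+\tilde\gamma^*W_t,\qquad \|\tilde\gamma\|=O_P(p_1T^{-1/2}).$$
We have $N^{-1}\sum_t\|W_t\|^4=O_P(p_1^2)$ and $\mathbb E|u_t'|^4\le C(\mathbb E|u_t'|^2)^2\to0$. So the sample fourth moment of this difference is $o_P(1)$. By the Cauchy–Schwarz inequality, $N^{-1}\sum_t(\hat\zeta_t-\zeta_t)^2=o_P(1)$. The ergodic theorem completes the proof. ∎

#### B.3 Proof of Theorem 4

All innovations below are Gaussian, and $\Psi=I$ unless stated otherwise.

*Reduction to one shock.* Distribute the indices in $J$, and then the remaining ones, cyclically over $q$ groups. Number the groups so that $i$ is in the first. Each group has at least $\lfloor n/q\rfloor$ members, and at least $\lfloor m/q\rfloor\ge2$ of them lie in $J$.

In each group $g\ge2$, let every common component equal $\varepsilon_{gt}$. Let the first group load only on the first shock, now written $\varepsilon_t$, through a column of filters $k(z)$. Then $K^*K$ is diagonal, and $\delta_J$ is the minimum of its values in the groups. The groups $g\ge2$ meet all requirements and have the same law in all our models. We need consider only the first group.

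*Two tools.* Suppose that two priors each give mass at least $7/8$ to $\mathcal P$, and that the target is constant under each, with values $2x$ apart. Suppose also that the Kullback–Leibler divergence (KL) between the two mixture laws of the data is at most $1/8$. By Pinsker's inequality, the two probabilities of an error of at least $x$ sum to at least $3/4$. So some model in $\mathcal P$ has error probability at least $3/8-1/8=1/4$. It therefore suffices to reach a separation $c\min(1,x)$ for each $x$ among
$$T^{-1/2},\qquad n^{-1/2},\qquad \frac1{\delta\sqrt n},\qquad\frac1{\delta\sqrt T},\qquad\frac{\sqrt m}{\delta^2T}.$$

Next, the norm $\|F\|_\rho=\sum_j\rho^{-|j|}\|F(j)\|$ is submultiplicative. Suppose that $F=kk^*-\tilde k\tilde k^*$ on the unit circle satisfies
$$\|F\|_\rho\le1/2.\tag{12}$$
The binomial series then defines $\tilde\Psi=(I+F)^{1/2}$, with real coefficients and $\|\tilde\Psi\|_\rho\le2$. The Gaussian models $(k,I)$ and $(\tilde k,\tilde\Psi)$ have the same spectral density, hence the same law.

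*The terms $T^{-1/2}$ and $n^{-1/2}$.* Let all entries of $k$ equal $1$. Let $\tilde k$ differ only in $\tilde k_i=1+s$, with $0<s\le1$. Both models are in $\mathcal P$ for large $A$, and the targets differ by at least $2s$. Revealing $\varepsilon$ bounds the KL by $Ts^2/2$, so we may take $s=1/(2\sqrt T)$. Alternatively, $\|F\|_\rho\le3s\sqrt n$, so (12) holds for $s=1/(6\sqrt n)$.

*A family for the other terms.* Let $J_0$ consist of half, rounded down, of the members of $J$ in the first group, chosen to exclude $i$. Its size satisfies $m_0\ge m/(6q)$. Let $\mathbf 1$ indicate the rest of the group. For $v$ supported on $J_0$ and $b_a$ as in Example 1, put
$$k^a(z)=b_a(z)\mathbf 1+\delta v,\qquad a\in[\rho/4,\rho/2].$$
On the unit circle $|b_a|=1$, so $k^{a*}k^a\ge n/(4q)$. The rows in $J_0$ alone have strength of fundamentalness $\delta\|v\|$. Hence, for large $A$, the model is in $\mathcal P$ provided that
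$$\|v\|\ge1,\qquad \delta\max_l|v_l|\le A.\tag{13}$$
The target equals $a^2$. We compare $a=\rho/4$ with $a'=a+s$, where $0<s\le\rho/4$, so the separation is at least $\rho s/2$. Since $\partial_ab_a=(1-z^2)/(1-az)^2$, we have $\|b_a-b_{a'}\|_\rho\le Cs$.

*The term $1/(\delta\sqrt n)$.* We may assume $\delta\le1$, since otherwise this term is below $n^{-1/2}$. Let $v$ be a coordinate vector. On the unit circle,
$$k^ak^{a*}=\mathbf 1\mathbf 1'+\delta^2vv'+\delta\big(b_a\mathbf 1v'+\bar b_a\,v\mathbf 1'\big).$$
So $\|F\|_\rho\le C\delta\sqrt n\,s$, and (12) holds for $s=c\min\{1,1/(\delta\sqrt n)\}$.

*The last two terms.* We may assume $\delta\le m^{1/4}$, since otherwise both are at most $T^{-1/2}$. Under both priors, draw $v_l$, $l\in J_0$, independently from $\mathcal N(0,100/m_0)$.

We have $P(\|v\|<1)\le0.08$, directly for $m_0=1$ and by the Chernoff bound for $m_0\ge2$. Also
$$P\big(\delta\max_l|v_l|>A\big)\le\frac{3\cdot10^4\,\delta^4}{m_0A^4}\le0.04$$
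for large $A$. Thus (13) has probability at least $7/8$.

Reveal the whole sequence $f_t=b_a(L)\varepsilon_t$. It is standard Gaussian white noise for every $a$. Given $f$, the series outside $J_0$ are independent of those in $J_0$, and their law does not depend on $a$. The $m_0$ series in $J_0$ are independent $T$-vectors with law $\mathcal N(0,I+x_ax_a')$, where
$$x_a=\frac{10\,\delta}{\sqrt{m_0}}\,\big(b_a(L^{-1})f_t\big)_{t=1}^T .$$
For any vectors $x$ and $\tilde x$,
$$\mathrm{KL}\big(\mathcal N(0,I+xx'),\mathcal N(0,I+\tilde x\tilde x')\big)\le\tfrac12\|x-\tilde x\|^2\min\{1,(\|x\|+\|\tilde x\|)^2\}.$$
The first bound follows by writing the observation as $gx$ plus noise, with $g\sim\mathcal N(0,1)$, and revealing $g$. The second holds because, for covariance matrices $\Sigma_0,\Sigma_1\ge I$, the symmetrised KL equals
$$\tfrac12\operatorname{tr}\{\Sigma_1^{-1}(\Sigma_0-\Sigma_1)\Sigma_0^{-1}(\Sigma_0-\Sigma_1)\}\le\tfrac12\|\Sigma_0-\Sigma_1\|_F^2 .$$

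The entries of $x_a$ and of $x_a-x_{a'}$ are centred Gaussian, with variances at most $C\delta^2/m_0$ and $C\delta^2s^2/m_0$. Take expectations over $f$, use the Cauchy–Schwarz inequality, and sum over $J_0$. The KL between the two mixtures is then at most
$$Cs^2\min\Big\{\delta^2T,\ \frac{\delta^4T^2}m\Big\}.$$
This is at most $1/8$ for
$$s=c\min\Big\{1,\ \max\Big(\frac1{\delta\sqrt T},\frac{\sqrt m}{\delta^2T}\Big)\Big\},$$
which completes the proof. ∎
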